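\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rhot}{\rho^{(2)}}
\newcommand{\ldim}{\dim^{(2)}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\newcommand{\lsign}{\sign^{(2)}}

\title{A short proof of the amenable signature theorem for solvable cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57N70}
\keywords{Solvable cobordism, Whitney towers, Amenable $L^2$-signatures}

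\begin{document}

\begin{abstract}
  We give a short proof of Cha's Amenable Signature Theorem, which
  obstructs solvable cobordism and Whitney tower cobordism of bordered
  3-manifolds by Cheeger-Gromov $\rho$-invariants. One orthogonal
  decomposition of the module of 2-chains replaces the three cases of
  the original argument. The proof also shows that the hypotheses on
  $L^2$-Betti numbers in the theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric Whitney towers and gropes measure how close immersed
surfaces in a 4-manifold are to being embedded. Since the work of
T.~Cochran, K.~Orr, and P.~Teichner~\cite{COT03}, the standard way to
rule out a tall tower has been to extract from it a lagrangian in a
solvable cover, and then to show that the lagrangian forces an
$L^2$-signature to vanish. J.~C.~Cha~\cite{Cha14b} developed this
method for cobordisms between 3-manifolds with boundary, and thereby
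for concordance of links with arbitrary linking numbers. The main
result of his paper is the \emph{Amenable Signature Theorem}. Our aim
is to give a simpler proof of it, which also yields a stronger
statement.

\subsubsection*{Amenable signature theorem}

We prove the following. The terms are recalled in
Definitions~\ref{def:solvable} and~\ref{def:groups}.

\begin{maintheorem}
  Let $W$ be an $n.5$-solvable cobordism between bordered 3-manifolds
  $M$ and~$M'$. Let $G$ be an amenable group in Strebel's class
  $D(R)$, where $R=\Q$ or $\Z/p$, with $G^{(n+1)}=\{e\}$. If
  $\phi\colon\pi_1(M\cup_\partial -M')\to G$ extends to $\pi_1(W)$,
  then $\rhot(M\cup_\partial -M',\phi)=0$.
\end{maintheorem}

In \cite[Theorem~3.2]{Cha14b} this conclusion is reached under any one
of three additional assumptions:
\begin{enumerate}
\item[(I)] $b_1^{(2)}(M;\N G)=0$;
\item[(II)] $\phi(\pi_1(M))$ is infinite and
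  \[
  b_1^{(2)}(M\cup_\partial -M';\N G)\ge b_1(M;R)+b_2(M;R)+b_3(M;R)-1;
  \]
\item[(III)] $W$ is an $(n+1)$-solvable cobordism.
\end{enumerate}
An $(n+1)$-solvable cobordism is $n.5$-solvable, so
Theorem~\ref{thm:main} contains all three cases.

\subsubsection*{Method of proof}

The original proof passes to the nonsingular quotient of the
intersection form of~$W$. Part of the lagrangian may be lost in this
quotient, and (I), (II), (III) are three ways of guaranteeing that
enough of it survives. The estimates use exact sequences, Euler
characteristics, and a comparison theorem for $L^2$-dimensions of
homology modules \cite[Theorem~3.11]{Cha14a}.

We do not take the quotient. In the module of 2-chains of $(W,M)$ we
adjoin the lagrangian to the boundaries, and its Poincar\'e dual to
the coboundaries. The two resulting subspaces are orthogonal. Their
dimensions are complementary over $R$, and a F\o lner set shows that
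the same holds over~$\ell^2G$. It follows that the intersection form
vanishes on the annihilator of the lagrangian, and this forces the
signature to be zero.

No result of \cite{Cha14b}, \cite{Cha14a}, or \cite{CO12} is used in
the proof. Apart from standard facts about manifolds and the
definition of the invariants, we need F\o lner's criterion and the
elementary properties of the von Neumann dimension.

\subsubsection*{Earlier work}

Besides \cite{Cha14b}, the closest work is that of A.~Conway,
M.~Nagel, and E.~Toffoli \cite[Section~5]{CNT20}. They treat
$0.5$-solvable cobordisms with one-dimensional unitary coefficients,
with no condition on Betti numbers, and we owe to them the idea of
using the lagrangian on both sides of Poincar\'e duality. (See
\cite[Section~1.6]{CCS26} for a recent use of their argument, again
with abelian coefficients.) Our chain level construction can be viewed
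as the middle degree of an algebraic surgery in the sense of
A.~Ranicki~\cite{Ran80}.

The use of amenable groups in $D(R)$ is due to Cha and
Orr~\cite{CO12}. Lemma~\ref{lem:rank} is a matrix form of their
dimension estimate and of its refinement in~\cite{Cha14a}. We prove it
directly by the trace argument of J.~Dodziuk and
V.~Mathai~\cite{DM98}, B.~Eckmann~\cite{Eck99}, and
G.~Elek~\cite{Ele03}. Lemma~\ref{lem:sign} is a version, for singular
forms, of the classical fact that a metabolic form has signature zero
(cf.\ \cite[Proposition~3.7]{Cha14a}).

\medskip

Throughout, $R$ is $\Q$ or $\Z/p$ with $p$ prime, and groups are
countable and discrete. Manifolds are compact, oriented, and
topological, and $W$, $M$, $M'$ are connected. Homology has integer
coefficients when none are shown.

\section{Solvable cobordism}

In this section we recall the cobordisms in question and write their
intersection forms on the chain level.

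\subsection{Solvable cobordism of bordered 3-manifolds}

Let $M$ and $M'$ be 3-manifolds \emph{bordered} by the same surface,
meaning that their boundaries are identified with it. An
\emph{$H_1$-cobordism} between them is a 4-manifold $W$ with $\partial
W=M\cup_\partial -M'$ such that both inclusions induce isomorphisms
on~$H_1$. Write $\pi=\pi_1(W)$, let $\pi^{(k)}$ be its $k$th derived
subgroup, and let $\lambda_k$ be the intersection form on
$H_2(W;\Z[\pi/\pi^{(k)}])$. We use the same symbol for a class and for
its projections to lower covers.

\begin{definition}[{\cite[Definition~2.8]{Cha14b}}]
  \label{def:solvable}
  An $H_1$-cobordism $W$ is \emph{$n.5$-solvable} if $H_2(W,M)$ has
  even rank $2m$ and there are classes
  \[
  \ell_1,\dots,\ell_m\in H_2(W;\Z[\pi/\pi^{(n+1)}]),\qquad
  d_1,\dots,d_m\in H_2(W;\Z[\pi/\pi^{(n)}])
  \]
  with $\lambda_{n+1}(\ell_i,\ell_k)=0$ and
  $\lambda_n(\ell_i,d_k)=\delta_{ik}$ for all $i,k$. It is
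  \emph{$(n+1)$-solvable} if moreover the $d_k$ can be taken in
  $H_2(W;\Z[\pi/\pi^{(n+1)}])$ with
  $\lambda_{n+1}(\ell_i,d_k)=\delta_{ik}$.
\end{definition}

The definition in \cite{Cha14b} also asks that the $\ell_i$ project to
a basis of a summand of $H_2(W,M)$. We will not need to assume this.

For an $H_1$-cobordism we have $H_1(W,M)=0=H_1(W,M')$. By duality and
universal coefficients, $H_2(W,M)\cong H^2(W,M')$ is therefore free
abelian, and
\begin{equation}
  \label{eq:betti}
  \dim_R H_2(W,M;R)=\rank H_2(W,M).
\end{equation}

\subsection{Intersection forms on the chain level}
\label{sec:chains}

Let $W$ be any 4-manifold, $M\subset\partial W$ a 3-dimensional
submanifold, and $\phi\colon\pi_1(W)\to G$ a homomorphism. Compact
manifolds have the homotopy type of finite complexes~\cite{Wes77}, so
we may fix a finite CW model for $(W,\partial W,M)$. Let
\[
C_*=C_*(W;\Z G),\qquad E_*=C_*(W,M;\Z G)
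\]
be the cellular chain complexes of the $G$-cover, and let $j\colon
C_*\to E_*$ be the quotient map. These are finitely generated free
left $\Z G$-modules, with a basis consisting of one lift of each cell.

Declare the cells of the cover to be orthonormal. The resulting
$G$-invariant inner product $\langle\ ,\ \rangle$ identifies $E_*$
with the finitely supported cochains of the cover, and the coboundary
with the adjoint $\partial^*$ of~$\partial$. In particular,
\emph{cycles are orthogonal to coboundaries, and cocycles are
  orthogonal to boundaries}.

Poincar\'e duality followed by restriction is a chain map
\[
C_*(W;\Z G)\longrightarrow C^{4-*}(W,\partial W;\Z G)\longrightarrow
C^{4-*}(W,M;\Z G).
\]
Its middle component is a $\Z G$-linear map $D\colon C_2\to E_2$. We
keep the symbols $j$, $D$, $\partial$, $\partial^*$ after changing
coefficients to $R$ or to~$\ell^2G$. With any of these coefficients,
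$j$ takes cycles to cycles and $D$ takes cycles to cocycles.

The intersection of $x$ and $y$ is the value on $x$ of the Poincar\'e
dual of~$y$, and by naturality this value can be computed in $(W,M)$.
Thus the intersection forms over $\Z G$ and over $R$ are given on
2-cycles by
\begin{equation}
  \label{eq:forms}
  \lambda_G(x,y)=\sum_{g\in G}\langle jx,\,gDy\rangle\, g,
  \qquad
  \lambda_R(x,y)=\langle jx,Dy\rangle.
\end{equation}
The form $\lambda_R$ is symmetric. A bar will denote the change of
coefficients along the augmentation $\Z G\to R$.

\section{Amenable signature theorem}

For a closed $G$-invariant subspace $V$ of $(\ell^2G)^q$, let $P_V$ be
the orthogonal projection onto~$V$. It commutes with~$G$. The
\emph{$L^2$-dimension} of $V$ is
\[
\ldim V=\sum_{s=1}^q\|P_Ve_s\|^2,
\]
where $e_1,\dots,e_q$ is the standard basis of $(\Z G)^q$. We need two
properties; see \cite[Theorem~1.12]{Luc02}.
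\begin{enumerate}
\item[(D1)] The dimension is additive over orthogonal sums, equals $q$
  on $(\ell^2G)^q$, and vanishes only on the zero subspace.
\item[(D2)] If there is an injective bounded $G$-equivariant operator
  $V\to V'$, then $\ldim V\le\ldim V'$.
\end{enumerate}

A bounded $G$-invariant hermitian form on $V$ can be written
$I(x,y)=\langle Tx,y\rangle$ with $T$ self-adjoint and equivariant.
The spectral theorem splits $V$ as $V_+\oplus V_0\oplus V_-$,
orthogonally for both $I$ and the inner product, where $V_0=\ker T$
and $\pm I(x,x)>0$ for nonzero $x\in V_\pm$. The
\emph{$L^2$-signature} of $I$ is $\ldim V_+-\ldim V_-$.

In the setting of Section~\ref{sec:chains}, let $Z$ be the space of
square summable 2-cycles of the $G$-cover of~$W$. It carries the
bounded invariant hermitian intersection form
\[
I(x,y)=\langle jx,Dy\rangle ,
\]
whose $L^2$-signature is $\lsign W$. (One usually divides $Z$ by the
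closure of the boundaries, as in~\cite{LS05}. This closure lies in
$Z_0$, so the signature is unaffected.) As in \cite{Cha14b}, the
Cheeger-Gromov invariant is the signature defect
\begin{equation}
  \label{eq:rho}
  \rhot(\partial W,\phi)=\lsign W-\sign W .
\end{equation}
For the agreement of the various definitions of these invariants, see
\cite[Section~5]{COT03} and~\cite{LS03}.

\begin{definition}
  \label{def:groups}
  \leavevmode
  \begin{enumerate}
  \item We use F\o lner's characterization~\cite{Fol55} of
    \emph{amenable} groups: for each finite $S\subset G$ and each
    $\varepsilon>0$, some finite nonempty $F\subset G$ satisfies
    $|FS|\le(1+\varepsilon)|F|$.
  \item \emph{Strebel's class $D(R)$}~\cite{Str74} consists of the
    groups $G$ with the following property: if a map of projective
    $RG$-modules becomes injective on applying $R\otimes_{RG}-$, then
    it is injective.
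  \end{enumerate}
\end{definition}

\begin{theorem}[Amenable Signature Theorem]
  \label{thm:main}
  Let $W$ be an $n.5$-solvable cobordism between bordered 3-manifolds
  $M$ and~$M'$. Let $G$ be an amenable group in $D(R)$ with
  $G^{(n+1)}=\{e\}$. If $\phi\colon\pi_1(M\cup_\partial -M')\to G$
  extends to $\pi_1(W)$, then $\rhot(M\cup_\partial -M',\phi)=0$.
\end{theorem}

The derived series serves only to carry the classes $\ell_i$ to the
$G$-cover. We will deduce Theorem~\ref{thm:main} from the following
statement, in which it does not appear.

\begin{theorem}
  \label{thm:general}
  Let $W$ be a 4-manifold, $M\subset\partial W$ a 3-dimensional
  submanifold, and $\phi\colon\pi_1(W)\to G$ a homomorphism to an
  amenable group in~$D(R)$. Suppose that $\ell_1,\dots,\ell_m\in
  H_2(W;\Z G)$ and $d_1,\dots,d_m\in H_2(W;R)$ satisfy, for all $i,k$,
  \[
  \textup{(a)}\ \lambda_G(\ell_i,\ell_k)=0,\qquad
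  \textup{(b)}\ \lambda_R(\bar\ell_i,d_k)=\delta_{ik},\qquad
  \textup{(c)}\ \dim_RH_2(W,M;R)\le 2m.
  \]
  Then $\lsign W=0=\sign W$, and hence $\rhot(\partial W,\phi)=0$.
\end{theorem}

\subsection{Proof of the Amenable Signature Theorem}

We begin with two lemmas. For a finite set $A\subset(\Z G)^q$, let
$V_A\subset(\ell^2G)^q$ be the closed span of the $G$-translates of
its elements, and let $\rank\bar A$ be the dimension of the span of
$\bar A$ in~$R^q$.

\begin{lemma}
  \label{lem:rank}
  If $G$ is amenable and in $D(R)$, then $\ldim V_A\ge\rank\bar A$.
\end{lemma}

\begin{proof}
  Put $r=\rank\bar A$ and choose $v_1,\dots,v_r\in A$ with $\bar
  v_1,\dots,\bar v_r$ independent. Since $G$ is in $D(R)$, the map
  $(RG)^r\to(RG)^q$ sending the $i$th basis element to $v_i$ is
  injective. So the translates $gv_i$ are linearly independent
  over~$R$. They are then independent over $\C$ as well, because they
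  are integer vectors and a minor which is nonzero in $R$ is a nonzero
  integer.

  Let $S\subset G$ be a finite set containing the supports of all
  coordinates of the~$v_i$. For a finite nonempty $F\subset G$, let
  $U\subset V_A$ be the complex span of the $gv_i$ with $g\in F$. It
  has dimension $r|F|$ and lies in the span of the orthonormal vectors
  $he_s$ with $h\in FS$ and $1\le s\le q$. Taking the trace of the
  projection $P_U$ in this orthonormal basis gives
  \[
  r|F|=\sum_{h\in FS}\sum_{s=1}^q\|P_Uhe_s\|^2
  \le\sum_{h\in FS}\sum_{s=1}^q\|P_{V_A}he_s\|^2=|FS|\cdot\ldim V_A .
  \]
  By amenability we can choose $F$ with $|FS|\le(1+\varepsilon)|F|$,
  for any $\varepsilon>0$. Hence $r\le\ldim V_A$.
\end{proof}

\begin{lemma}
  \label{lem:sign}
  Let $I$ be a bounded invariant hermitian form on $V$, possibly
  singular, and let $L\subset V$ be a closed invariant subspace.
  Suppose that $I(x,x)=0$ whenever $x\in L$, and also whenever
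  $I(x,L)=0$. Then $I$ has $L^2$-signature zero.
\end{lemma}

\begin{proof}
  Write $I(x,y)=\langle Tx,y\rangle$. We claim that the equivariant
  operator $P_{V_-}P_LT\colon V_+\to V_-$ is injective. Let $x$ be in
  its kernel and put $y=P_LTx$. Then $y\in V_+\oplus V_0$, and
  $I(y,y)=0$ since $y\in L$. So $y\in V_0$, and
  \[
  \|y\|^2=\langle Tx,y\rangle=\langle x,Ty\rangle=0.
  \]
  Thus $P_LTx=0$, which says that $I(x,L)=0$. By hypothesis
  $I(x,x)=0$, and so $x=0$ because $x\in V_+$. Now (D2) gives $\ldim
  V_+\le\ldim V_-$. The same argument for $-I$ gives the reverse
  inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Represent the $\ell_i$ and $d_k$ by cycles, and write $E_2=(\Z
  G)^q$. Consider the finite subsets
  \begin{align*}
    A&=\{\partial c\mid c\text{ a basis element of }E_3\}
    \cup\{j\ell_1,\dots,j\ell_m\},\\
    B&=\{\partial^*c\mid c\text{ a basis element of }E_1\}
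    \cup\{D\ell_1,\dots,D\ell_m\}
  \end{align*}
  of~$E_2$. The elements of $A$ are cycles, and those of $B$ are
  cocycles.

  \smallskip\noindent
  \textbf{Step 1.} \emph{$V_A$ and $V_B$ are orthogonal.}
  Boundaries are orthogonal to cocycles and coboundaries to cycles.
  The only remaining products of translates are $\langle
  g\,j\ell_i,\,hD\ell_k\rangle$ with $g,h\in G$. By \eqref{eq:forms}
  these are coefficients of $\lambda_G(\ell_i,\ell_k)$, and they
  vanish by~(a).

  \smallskip\noindent
  \textbf{Step 2.} \emph{$V_A\oplus V_B=(\ell^2G)^q$.}
  Work over~$R$. If $\sum a_i\,j\bar\ell_i$ is a boundary, then
  pairing it with the cocycle $Dd_k$ gives $a_k=0$, by~(b). If $\sum
  a_i\,D\bar\ell_i$ is a coboundary, then pairing it with the cycle
  $jd_k$ gives $a_k=0$ in the same way. Let $\bar\partial_3$ and
  $\bar\partial_2$ be the boundary maps into and out of
  $C_2(W,M;R)=R^q$. The coboundary into $R^q$ is the transpose of
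  $\bar\partial_2$, so
  \begin{align*}
    \rank\bar A+\rank\bar B
    &=(\rank\bar\partial_3+m)+(\rank\bar\partial_2+m)\\
    &=q-\dim_RH_2(W,M;R)+2m\ \ge\ q
  \end{align*}
  by~(c). Lemma~\ref{lem:rank} gives $\ldim V_A+\ldim V_B\ge q$. By
  Step~1 and (D1), the orthogonal complement of $V_A\oplus V_B$ is
  zero.

  \smallskip\noindent
  \textbf{Step 3.} \emph{The signatures vanish.}
  Let $L\subset Z$ be the closed span of the translates of
  the~$\ell_i$. The form $I$ vanishes on $L$, by (a) and continuity.
  Suppose $x\in Z$ and $I(x,L)=0$. Then for all $g$ and $i$,
  \[
  \langle jx,\,gD\ell_i\rangle=I(x,g\ell_i)=0,\qquad
  \langle g\,j\ell_i,\,Dx\rangle=I(g\ell_i,x)=0.
  \]
  Since $jx$ is a cycle and $Dx$ is a cocycle, it follows that
  $jx\perp V_B$ and $Dx\perp V_A$. By Step~2 we have $jx\in V_A$, and
  hence $I(x,x)=\langle jx,Dx\rangle=0$. Lemma~\ref{lem:sign} now
  gives $\lsign W=0$.

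  The hypotheses also hold for the trivial group and the images of the
  $\ell_i$ in $H_2(W)$. In that case the $L^2$-signature is the
  ordinary one, so $\sign W=0$. The last assertion follows
  from~\eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Since $G^{(n+1)}=\{e\}$, the extension of $\phi$ to $\pi=\pi_1(W)$
  factors through $\pi/\pi^{(n+1)}$. So we may send the classes
  $\ell_i$ of Definition~\ref{def:solvable} to $H_2(W;\Z G)$, and the
  $d_k$ to $H_2(W;R)$. Conditions (a) and (b) hold because
  intersection forms commute with change of coefficients, and (c)
  holds by~\eqref{eq:betti}. Apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Consequences and relationship with earlier results}

\subsubsection*{Whitney tower cobordism}

A Whitney tower cobordism \cite[Definition~2.7]{Cha14b} of any height
is an $H_1$-cobordism $W$ for which, among other things, there are
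classes $\ell_1,\dots,\ell_m\in\pi_2(W)$ that have vanishing
intersections over $\Z[\pi_1(W)]$ and project to a basis of a
half-rank summand of $H_2(W,M)$. Theorem~\ref{thm:general} applies to
$W$ as it stands, with no solvability assumption on~$G$.

\begin{corollary}
  Let $W$ be a Whitney tower cobordism between $M$ and $M'$, and let
  $\phi\colon\pi_1(W)\to G$ be a homomorphism to an amenable group
  in~$D(R)$. Then $\rhot(M\cup_\partial -M',\phi)=0$.
\end{corollary}

\begin{proof}
  The images of the $\ell_i$ in $H_2(W;\Z G)$ satisfy (a), and (c)
  holds by~\eqref{eq:betti}. The duality pairing between the free
  abelian groups $H_2(W,M)$ and $H_2(W,M')$ is unimodular, so the
  $\ell_i$ have dual classes in $H_2(W,M')$. These lift to $H_2(W)$
  because $H_1(M')\to H_1(W)$ is injective. This gives~(b).
\end{proof}

\subsubsection*{Solvable knots and links}

The freedom to choose $M$ in Theorem~\ref{thm:general} also covers
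null-bordisms of closed 3-manifolds.

\begin{corollary}
  \label{cor:closed}
  Suppose that $\partial W$ is connected, that $H_1(\partial W;R)\to
  H_1(W;R)$ is onto, and that $\dim_RH_2(W;R)=2m$. Let
  $\phi\colon\pi_1(W)\to G$ be a homomorphism to an amenable group
  in~$D(R)$. If there are classes $\ell_1,\dots,\ell_m$ and
  $d_1,\dots,d_m$ satisfying \textup{(a)} and \textup{(b)}, then
  $\rhot(\partial W,\phi)=0$.
\end{corollary}

\begin{proof}
  Let $M\subset\partial W$ be a regular neighborhood of a wedge of
  circles representing a basis of $H_1(W;R)$. Then $H_2(W,M;R)\cong
  H_2(W;R)$, so (c) holds.
\end{proof}

When $G^{(n+1)}=\{e\}$, an $n.5$-solution in the sense of \cite{COT03}
satisfies the hypotheses of Corollary~\ref{cor:closed}. For such $W$,
therefore, the $\rho$-invariant vanishes without the rank condition of
Cochran and Harvey \cite[Theorem~4.9]{CH08}, and without the condition
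in \cite[Theorem~1.3]{Cha14a} that a meridian have infinite order
in~$G$.

\subsubsection*{Concordance to the Hopf link}

Cha applies case (I) of his theorem to exteriors of links with linking
number one \cite[Theorem~4.1]{Cha14b}. Theorem~\ref{thm:main} can be
substituted there, and the computation of $L^2$-Betti numbers in
\cite[Section~3.2]{Cha14b} is then no longer needed. We do not revisit
the other parts of that application, namely the construction of gropes
and the Blanchfield pairing argument.

\begin{thebibliography}{Cha14b}

\bibitem[CCS26]{CCS26}
D.~Cimasoni, A.~Conway, and G.~Simian, \emph{Algebraic concordance of
  links}, arXiv:2607.25972.

\bibitem[CH08]{CH08}
T.~D. Cochran and S.~Harvey, \emph{Homology and derived series of
  groups II: Dwyer's theorem}, Geom. Topol. \textbf{12} (2008),
199--232.

\bibitem[Cha14a]{Cha14a}
J.~C. Cha, \emph{Amenable $L^2$-theoretic methods and knot
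  concordance}, Int. Math. Res. Not. (2014), 4768--4803;
arXiv:1010.1058.

\bibitem[Cha14b]{Cha14b}
J.~C. Cha, \emph{Symmetric Whitney tower cobordism for bordered
  3-manifolds and links}, Trans. Amer. Math. Soc. \textbf{366} (2014),
3241--3273; arXiv:1204.4968.

\bibitem[CNT20]{CNT20}
A.~Conway, M.~Nagel, and E.~Toffoli, \emph{Multivariable signatures,
  genus bounds and $0.5$-solvable cobordisms}, Michigan Math. J.
\textbf{69} (2020), 381--427; arXiv:1703.07540.

\bibitem[CO12]{CO12}
J.~C. Cha and K.~E. Orr, \emph{$L^2$-signatures, homology
  localization, and amenable groups}, Comm. Pure Appl. Math.
\textbf{65} (2012), 790--832.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance,
  Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157}
(2003), 433--519.

\bibitem[DM98]{DM98}
J.~Dodziuk and V.~Mathai, \emph{Approximating $L^2$ invariants of
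  amenable covering spaces: a combinatorial approach}, J. Funct. Anal.
\textbf{154} (1998), 359--378.

\bibitem[Eck99]{Eck99}
B.~Eckmann, \emph{Approximating $\ell_2$-Betti numbers of an amenable
  covering by ordinary Betti numbers}, Comment. Math. Helv.
\textbf{74} (1999), 150--155.

\bibitem[Ele03]{Ele03}
G.~Elek, \emph{On the analytic zero divisor conjecture of Linnell},
Bull. London Math. Soc. \textbf{35} (2003), 236--238.

\bibitem[F\o l55]{Fol55}
E.~F\o lner, \emph{On groups with full Banach mean value}, Math.
Scand. \textbf{3} (1955), 243--254.

\bibitem[LS03]{LS03}
W.~L\"uck and T.~Schick, \emph{Various $L^2$-signatures and a
  topological $L^2$-signature theorem}, High-dimensional manifold
topology, World Scientific, 2003, 362--399.

\bibitem[LS05]{LS05}
W.~L\"uck and T.~Schick, \emph{Approximating $L^2$-signatures by their
  compact analogues}, Forum Math. \textbf{17} (2005), 31--65.

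\bibitem[L\"uc02]{Luc02}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry
  and $K$-theory}, Springer-Verlag, Berlin, 2002.

\bibitem[Ran80]{Ran80}
A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations},
Proc. London Math. Soc. (3) \textbf{40} (1980), 87--192.

\bibitem[Str74]{Str74}
R.~Strebel, \emph{Homological methods applied to the derived series of
  groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\bibitem[Wes77]{Wes77}
J.~E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution
  of a conjecture of Borsuk}, Ann. of Math. (2) \textbf{106} (1977),
1--18.

\end{thebibliography}

\end{document}
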